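\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\newcommand{\cK}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\pf}{\noindent{\bf Proof \ }}
\newcommand{\qed}{\hspace{4mm}$\square$\vspace{2mm}}
\begin{document}
\title{On the generic ranks of Krylov matrices with a given zero pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ranks of the submatrices of $(1,A,A^2,\ldots)$, where $A$ is a generic matrix with a given zero pattern. These ranks decide structural output controllability, for which Murota and Poljak left the search for a general criterion open in 1990. Extending an argument which Basili applied to the centralizer of a nilpotent matrix, we show that they are given by a maximum flow when the pattern is a strict partial order. The argument also shows how terms can cancel for other patterns, and we use such cancellations to encode an arbitrary symbolic determinant. It follows that structural output controllability is polynomial time equivalent to Edmonds' problem, already for acyclic systems with one input. The same equivalence holds for the generic controllability index and for the minimal indices of a generic matrix pencil.
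\vspace{1mm}\newline
{\em Keywords:} zero pattern, Toeplitz matrices, structural output controllability, Kronecker indices, Edmonds' problem.
\end{abstract}

\section{Introduction}\label{introduction}
Let $K$ be a field, let $\N=\{0,1,\ldots\}$ and let $\Gamma$ be a directed graph with finite vertex set $V$ and no multiple arcs. To every arc $u\to v$ we attach an indeterminate $a_{vu}$. We denote by $A$ the $V\times V$ matrix which has these entries and is $0$ elsewhere. Ranks are taken over the field of rational functions in the indeterminates; for $K$ infinite they are the ranks attained on a dense open set of the matrices with this zero pattern. The corank of a square matrix is its order minus its rank.

The {\em Krylov matrix} $\cK$ of $\Gamma$ has rows indexed by $V$ and columns indexed by $V\times\N$; its entry of indices $(v,(u,t))$ is $(A^t)_{vu}$. For $I\subseteq V$ and a finite set $J\subseteq V\times\N$ we denote by $\cK_{I,J}$ the corresponding submatrix. Three kinds of submatrices are classical.
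\begin{itemize}
\item[i)] The powers $A^\tau$ and their submatrices. If $\Gamma$ is acyclic, the ranks of the powers determine the maximum nilpotent orbit which meets the matrices with the given pattern.
\item[ii)] The matrices $R_k=(B,AB,\ldots,A^{k-1}B)$, where $B$ consists of the columns of the identity matrix indexed by a set $U\subseteq V$ of {\em inputs}. The pair $(A,B)$ is {\em controllable} if $\rank R_k=|V|$ for some $k$, and the least such $k$ is its {\em controllability index}. The ranks of the $R_k$ determine the column minimal indices in the Kronecker form of the pencil $(z\cdot 1-A\ |\ B)$.
\item[iii)] The rows of $R_{|V|}$ indexed by a set $I$ of {\em targets}. Their rank will be denoted by $d(U,I)$, and the system is {\em structurally output controllable} if $d(U,I)=|I|$.
\end{itemize}
More generally one allows generic matrices $B$ and $C$ with given zero patterns, and asks whether $CR_{|V|}$ has independent rows.

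Let $\widetilde\Gamma$ be the graph with vertex set $V\times\N$ which has an arc $(u,t)\to(v,t-1)$, with label $a_{vu}$, for every arc $u\to v$ of $\Gamma$ and every $t\geq1$. We call $t$ the {\em level} of $(u,t)$. A {\em linking} from $J$ to $I$ is a set of vertex disjoint paths of $\widetilde\Gamma$ which start in $J$ and end in $I\times\{0\}$; it is {\em complete} if it has $|I|=|J|$ paths. The maximum number $\lambda(I,J)$ of paths in a linking is the value of a maximum flow. We recall the lemma of Lindstr\"om, Gessel and Viennot (\cite{Lind}, \cite{GV}) in this setting.

\begin{lemma}\label{LGV}
If $|I|=|J|$ then $\det\cK_{I,J}$ is the sum, over the complete linkings from $J$ to $I$, of the product of the labels of their arcs, each product with a sign. Hence $\rank\cK_{I,J}\leq\lambda(I,J)$ for all $I$ and $J$.
\end{lemma}

Since a label is repeated at every level, terms of this sum may cancel. The following result is due to Gansner \cite{Gan} and Saks \cite{Saks} for the powers of an acyclic pattern and to Poljak (\cite{P1}, \cite{P2}) in general. Its second part rests on the work of Lin \cite{Lin} and Hosoe \cite{Hos}.

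\begin{theorem}\label{known}
Over the real numbers the bound of Lemma \ref{LGV} is attained by $A^\tau$ and by $R_{|V|}$.
\end{theorem}

Murota and Poljak \cite{MP} (1990) gave graph theoretic bounds for $d(U,I)$, which are not always attained, and left open the problem of an exact criterion.

\begin{example}\label{ex1}{\rm
Let $\Gamma$ consist of the paths $p_0\to p_1\to p_2$, $\ q_0\to q_1\to q_2$, $\ r_0\to r_1$ and of the arcs $p_0\to q_0$, $p_1\to q_0$, $p_0\to r_0$, $p_2\to r_0$. Let $U=\{p_0\}$ and $I=\{q_0,q_2,r_0,r_1\}$. Up to factors of the rows, the nonzero columns of the matrix in iii) form the matrix
$$\begin{pmatrix}a&b&0&0\\0&0&a&b\\c&0&d&0\\0&c&0&d\end{pmatrix}.$$
There are two complete linkings; they contribute $abcd$ with opposite signs, and $d(U,I)=3$.}
\end{example}

The problem has since been much studied under the name of target controllability (see the survey \cite{RAP}). It has been solved for directed trees with one input \cite{Gao}, for symmetric matrices \cite{Li} and for generically diagonalizable matrices \cite{Zh}. The NP-hardness result of \cite{Cz} concerns a different question, the choice of a smallest set of inputs. For generic pencils with a given pattern, Iwata and Shimizu \cite{IS} computed the sum of the column minimal indices by matchings. To our knowledge, neither a general criterion for output controllability nor an efficient description of the single indices has been found.

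Repeated entries also occur in the centralizer of a nilpotent matrix, whose blocks are Toeplitz matrices. Basili \cite{Bas} compared its generic element with the matrix which has the same zero pattern and independent entries. Her idea is that an entry chosen as close as possible to a corner of a submatrix differs from all the other entries, so that the repetitions do not affect the ranks. We carry this idea over to $\widetilde\Gamma$ and obtain the following theorem. Its hypothesis says that the matrices with the given pattern form a nilpotent algebra.

\begin{theorem}\label{poset}
If $\Gamma$ is acyclic and transitive then, over every field, $\rank\cK_{I,J}=\lambda(I,J)$ for all $I$ and $J$.
\end{theorem}

Thus for these patterns all the ranks in i), ii) and iii) are computed by maximum flows. Without transitivity they are as general as the rank of any matrix of linear forms.

\begin{theorem}\label{universal}
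Let $L$ be a square matrix whose entries are polynomials of degree at most $1$ with integer coefficients. One can construct from $L$, in polynomial time and independently of $K$, each of the following data, with $\Gamma$ acyclic; the coranks are taken over $K$.
\begin{itemize}
\item[a)] A graph $\Gamma$, a vertex $s$ and a set $I$ such that $|I|-d(\{s\},I)=\corank L$.
\item[b)] A graph $\Gamma$, an integer $\tau$ and a square submatrix of $A^\tau$ whose corank is $\corank L$.
\item[c)] A graph $\Gamma$, a set $U$ and an integer $k$ such that $|V|=k|U|$, $\ \rank R_{k+1}=|V|$ and $\corank R_k=\corank L$.
\end{itemize}
\end{theorem}

To decide whether $\det L\neq0$ over $\mathbb Q$ is {\em Edmonds' problem} \cite{Ed}, the identity test for symbolic determinants. It has a randomized polynomial time algorithm \cite{Lov}, and its derandomization is a central question of complexity theory \cite{KI}. The main result of the paper is the following.

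\begin{theorem}\label{equivalent}
Let $K$ have characteristic $0$ and let $\tau$ and $k$ be given in unary. Each of the following problems is equivalent to Edmonds' problem under deterministic polynomial time many-one reductions:
\begin{itemize}
\item[1)] given the patterns of $A$, $B$, $C$, decide structural output controllability;
\item[2)] given the pattern of $A$, decide whether a given minor of $A^\tau$ is not $0$;
\item[3)] given the patterns of $A$, $B$, decide whether $\rank R_k=|V|$;
\item[4)] given the patterns of $F$, $H$, decide whether all the column minimal indices of the generic pencil $zF+H$ are at least $k$.
\end{itemize}
This remains true if in 1), 2), 3) the graph is acyclic, in 1) there is one input, and in 3) the controllability index is known to be $k$ or $k+1$.
\end{theorem}

This determines the complexity of the problem of Murota and Poljak: it has an efficient criterion if and only if Edmonds' problem has one. We do not decide whether the latter is the case.

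In Section \ref{leading} we develop the corner argument and prove Theorem \ref{poset}. In Section \ref{shifted} we encode $L$ in a family of shifted polynomials. Section \ref{proofs} contains the proofs of Theorems \ref{universal} and \ref{equivalent}. In Section \ref{other} we give some consequences, among them that structural output controllability can depend on the characteristic in a prescribed way.

\section{On the leading term of a determinant with repeated entries}\label{leading}
\subsection{Leading matchings}
Let $\mathcal H$ be a finite bipartite graph, with left and right vertices, whose edges are labelled by $1$ or by indeterminates. We fix a total order $\prec$ of the indeterminates and regard $1$ as smaller than all of them. Monomials, also with negative exponents, are ordered lexicographically, comparing first the exponent of the greatest indeterminate. The monomial of a perfect matching is the product of its labels, and a perfect matching is {\em leading} if its monomial is the greatest possible.

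For a perfect matching $\sigma$ we obtain a directed graph $\mathcal H_\sigma$ by orienting the edges of $\sigma$ from right to left and the other edges from left to right. The directed cycles of $\mathcal H_\sigma$ are the cycles which alternate with respect to $\sigma$. Exchanging the two kinds of edges along such a cycle gives another perfect matching.

\begin{lemma}\label{corner}
\begin{itemize}
\item[a)] If there is more than one leading matching, there are leading matchings $\sigma$, $\sigma'$ whose symmetric difference is a single cycle $Z$. Every indeterminate which occurs on $Z$ labels both an edge of $\sigma\cap Z$ and an edge of $\sigma'\cap Z$.
\item[b)] Let $\sigma$ be leading and let $e\notin\sigma$ be an edge, from the left vertex $p$ to the right vertex $q$, whose label is an indeterminate $y$. Then $\mathcal H_\sigma$ has no directed walk from $q$ to $p$ with all labels smaller than $y$.
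\end{itemize}
\end{lemma}
\pf a) The symmetric difference of two distinct leading matchings $\sigma$, $\sigma''$ is a disjoint union of cycles $Z_1,\ldots,Z_r$. The exchange along $Z_i$ multiplies the monomial of $\sigma$ by a monomial $\mu_i$, and $\mu_i\preceq1$ since $\sigma$ is leading. We have $\mu_1\cdots\mu_r=1$, hence $\mu_1=1$. We take for $\sigma'$ the result of the exchange along $Z=Z_1$; the last claim follows from $\mu_1=1$.

b) A shortest such walk is a path, and together with $e$ it forms a directed cycle. The exchange along this cycle raises the exponent of $y$ and preserves the exponents of all the greater indeterminates. This is impossible for a leading matching. \qed

As a first application we prove the comparison of ranks for Toeplitz blocks in a general form. A related choice of dominant terms is used in \cite{ANP} to construct superregular matrices.

\begin{proposition}\label{toeplitz}
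Let $W$ be a finite matrix whose rows are indexed by some pairs $(i,s)$ and whose columns are indexed by some pairs $(j,t)$, with $s,t\in\mathbb Z$. Let $d_{ij}\in\mathbb Z\cup\{\infty\}$. Assume that the entry of indices $((i,s),(j,t))$ is an indeterminate $y_{i,j,t-s}$ if $t-s\geq d_{ij}$ and is $0$ otherwise. Then $W$ has the same rank as the matrix with the same zero pattern and independent entries.
\end{proposition}
\pf Passing to a submatrix, we can assume that $W$ is square and that the bipartite graph of its nonzero entries has a perfect matching. It is enough to show that the leading matching is unique. We choose $\prec$ so that $y_{i,j,\delta}$ increases with $\delta$. Suppose that $\sigma$, $\sigma'$, $Z$ are as in a) of Lemma \ref{corner}. The greatest label of $Z$ occurs at two positions $((i,s),(j,t))$ and $((i,s'),(j,t'))$ with $s<s'$ and $t<t'$. The corner entry of indices $((i,s),(j,t'))$ is then a greater indeterminate. Its edge joins two vertices of $Z$, and it is not in $\sigma$, since the edges of $\sigma$ at these vertices lie on $Z$. A walk along $Z$ contradicts b) of Lemma \ref{corner}. \qed

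\subsection{Proof of Theorem \ref{poset}}
We replace $I$ and $J$ with the ends of a maximum linking, so that there is a complete linking from $J$ to $I$. By Lemma \ref{LGV} it is enough to find a monomial which comes from exactly one complete linking.

Let $N$ be the greatest level in $J$, let $\Omega=V\times\{0,\ldots,N\}$ and let $I_0=I\times\{0\}$. We define $\mathcal H$ as follows. Its left vertices are a copy of $\Omega-I_0$ and its right vertices are a copy of $\Omega-J$. The left vertex $p$ is joined to the right vertex $q$ if $p\to q$ is an arc of $\widetilde\Gamma$, with the label of that arc. Moreover the two copies of each $p\notin I_0\cup J$ are joined by an edge with label $1$.

A complete linking gives a perfect matching: each vertex of $\Omega-I_0$ is matched with its successor if it lies on a path, and with itself otherwise. Since $\widetilde\Gamma$ is acyclic, this is a bijection between complete linkings and perfect matchings, and it preserves the monomials. We will show that $\mathcal H$ has only one leading matching.

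We number the vertices of $\Gamma$ so that $u<v$ for every arc $u\to v$, and we set
$$a_{vu}\succ a_{v'u'}\quad\Longleftrightarrow\quad u<u',\ \mbox{ or }\ u=u'\mbox{ and }v>v'.$$
Suppose that $\sigma$, $\sigma'$, $Z$ are as in a) of Lemma \ref{corner}. The edges with label $1$ are pairwise disjoint, hence some label of $Z$ is an indeterminate; let $a_{vu}$ be the greatest one. Then $Z$ contains edges
$$(u,t)\to(v,t-1)\ \mbox{ of }\sigma,\qquad (u,s)\to(v,s-1)\ \mbox{ of }\sigma',$$
with $s\neq t$. Interchanging $\sigma$ and $\sigma'$ if necessary, we can assume that $s<t$.

The path of $\sigma$ through $(u,t)$ ends at level $0$. Hence it contains a segment
$$p_0=(u,t),\quad p_1=(v,t-1),\quad\ldots,\quad p_l=(w,s-1),\qquad l=t-s+1\geq2.$$
We have $w>v$, and by transitivity $u\to w$ is an arc of $\Gamma$. So $\mathcal H$ has an edge $e$ from the left vertex $(u,s)$ to the right vertex $p_l$, with label $a_{wu}\succ a_{vu}$. The edge of $\sigma$ at the left vertex $(u,s)$ lies on $Z$, therefore $e\notin\sigma$.

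We now describe a directed walk of $\mathcal H_\sigma$ from the right vertex $p_l$ to the left vertex $(u,s)$. From the right copy of $p_i$ an edge of $\sigma$ leads to the left copy of $p_{i-1}$. If $i-1\geq1$, an edge with label $1$, which is not in $\sigma$, leads from there to the right copy of $p_{i-1}$. Taking $i=l,\ldots,1$ we reach the left vertex $p_0$. This vertex lies on the directed cycle $Z$, which we follow up to the left vertex $(u,s)$.

The labels met along the segment are $1$, $a_{vu}$ and indeterminates $a_{v'u'}$ with $u'>u$. The labels met along $Z$ are at most $a_{vu}$. All of them are smaller than $a_{wu}$, which contradicts b) of Lemma \ref{corner}. \qed

\begin{example}{\rm
If the graph of Example \ref{ex1} is replaced with its transitive closure, the complete linkings are still present. Hence $d(U,I)$ becomes $4$.}
\end{example}

\begin{remark}{\rm
The argument has to be applied to $\widetilde\Gamma$, because the ranks of the submatrices of a nilpotent matrix do not determine the ranks of its powers. For instance, if the characteristic is not $2$, corresponding submatrices of the two matrices $E_{12}+E_{13}+E_{24}\pm E_{34}$ have equal ranks, while the Jordan types are $(3,1)$ and $(2,2)$. Thus Theorem 1.3 of the cited version of \cite{Bas} needs a further hypothesis. We use the idea of that paper but none of its statements.}
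\end{remark}

\section{On families of shifted polynomials}\label{shifted}
By Lemma \ref{corner}, the leading term can cancel only along a cycle whose two halves carry the same monomial, and only if the greater corner entries are missing. The matrix of Example \ref{ex1} is such a cycle. Its rows are the coefficients of $f$, $z^2f$, $g$, $zg$, where $f=a+bz$ and $g=c+dz^2$, and their dependence is the identity $gf=fg$. In this section we combine cycles of this kind.

\subsection{A normal form for $L$}
The next lemma is a variant of a standard construction (see \cite{Val}).

\begin{lemma}\label{normal}
From the matrix $L$ of Theorem \ref{universal} one can construct in polynomial time a square matrix $M$, each of whose entries is $0$ or an indeterminate, such that $\corank M=\corank L$ over every field.
\end{lemma}
\pf Let $x_1,x_2,\ldots$ be the indeterminates of $L$ and consider the system $Lw=0$. A {\em step} introduces a new unknown $y$ and an equation
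$$y+c_1y_1+\cdots+c_ry_r=0\qquad(r\geq0),$$
where $y_1,\ldots,y_r$ are distinct unknowns introduced earlier and each $c_i$ is $1$ or an indeterminate. In one step we can form $-y_1$, $\,-x_iy_1$ or $-(y_1+y_2)$. Hence in a bounded number of steps we can copy, add and double unknowns, and we can multiply by an integer by following its binary expansion.

Starting from the components of $w$, a polynomial number of steps gives unknowns which are equal to the components of $Lw$. We add the equations which say that these unknowns vanish. The resulting system is square, and its solution space is isomorphic to that of $Lw=0$. The entries of its matrix $M'(x)$ are $0$, $1$ or indeterminates. If $x_0$ is a new indeterminate, $M=x_0M'(x/x_0)$ has the required properties. \qed

\subsection{The matrix $W(M)$}\label{gadget}
Let $M$ be an $n\times n$ matrix with entries in $\{0,x_1,\ldots,x_m\}$. We set
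$$N=\max(n,m)+1,\qquad X=z,\qquad Y=z^N,\qquad Z=z^{N^2}.$$
The monomials $X^jY^iZ^l$ with $0\leq i,j,l<N$ are distinct powers of $z$. For $i=1,\ldots,n$ and $l=1,\ldots,m$ we consider the following polynomials, all of whose coefficients are independent indeterminates:
$$f_l=\alpha_l+\alpha'_lZ^l,\qquad e_i=\beta_i+\beta'_iY^i,\qquad f'_l=\gamma_l+\gamma'_lZ^l,\qquad g=\sum_{j=1}^ng_jX^j,$$
together with a constant polynomial $c$. We form the following family of shifts of them, where $i,j\in\{1,\ldots,n\}$ and $l\in\{1,\ldots,m\}$:
\begin{itemize}
\item[$F_1$)] $X^jf_l$, for all $j$ and $l$;
\item[$F_2$)] $X^jZ^le_i$, whenever $M_{ij}=x_l$;
\item[$F_3$)] $X^jY^if'_l$, whenever $M_{ij}=x_l$;
\item[$F_4$)] $X^jY^ic$, whenever $M_{ij}=0$;
\item[$F_5$)] $Y^ig$, for all $i$.
\end{itemize}
The monomials which occur in the family are all the $X^j$, $X^jZ^l$ and $X^jY^i$, and the $X^jY^iZ^l$ with $M_{ij}=x_l$. If $M$ has $\nu$ nonzero entries, there are $n+nm+n^2+\nu$ monomials and as many polynomials. We denote by $W(M)$ the square matrix of the coefficients, with a row for each polynomial and a column for each monomial.

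\begin{proposition}\label{encode}
Over every field, $\corank W(M)=\corank M$.
\end{proposition}
\pf Let $w$ be a column vector indexed by the monomials, and set $w_j=w(X^j)$. The rows $F_1$), $F_2$), $F_3$), $F_4$) annihilate $w$ if and only if, respectively,
\begin{align*}
w(X^jZ^l)&=-(\alpha_l/\alpha'_l)\,w_j&&\mbox{for all }j,l,\\
w(X^jY^iZ^l)&=-(\beta_i/\beta'_i)\,w(X^jZ^l)&&\mbox{if }M_{ij}=x_l,\\
w(X^jY^i)&=-(\gamma'_l/\gamma_l)\,w(X^jY^iZ^l)&&\mbox{if }M_{ij}=x_l,\\
w(X^jY^i)&=0&&\mbox{if }M_{ij}=0.
\end{align*}
These equations leave $w_1,\ldots,w_n$ free and determine each of the other coordinates exactly once. If we set $\xi_l=\alpha_l\gamma'_l/(\alpha'_l\gamma_l)$, they give
$$w(X^jY^i)=-(\beta_i/\beta'_i)\,M_{ij}(\xi)\,w_j\qquad\mbox{for all }i,j.$$
Therefore the rows $F_5$) annihilate $w$ if and only if
$$\sum_{j=1}^nM_{ij}(\xi)\,g_jw_j=0\qquad\mbox{for }i=1,\ldots,n.$$
Hence the kernel of $W(M)$ is isomorphic to that of $M(\xi)$. Since $\xi_1,\ldots,\xi_m$ are algebraically independent over $K$, the matrices $M(\xi)$ and $M$ have the same rank. \qed

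\subsection{The graph associated to a family}\label{graph}
Let $S_1,\ldots,S_r$ and $T_1,\ldots,T_r$ be subsets of $\{0,\ldots,D\}$. Let $\Gamma$ consist of
\begin{itemize}
\item a path $p_0\to\cdots\to p_D$;
\item a path $q_{\rho,0}\to\cdots\to q_{\rho,D}$ for each $\rho=1,\ldots,r$;
\item the arcs $p_b\to q_{\rho,0}$ with $b\in S_\rho$.
\end{itemize}
This graph is acyclic. We set $s=p_0$, $\ I=\{q_{\rho,t}\mid t\in T_\rho,\ \rho=1,\ldots,r\}$ and
$$h_v(z)=\sum_{t\geq0}(A^t)_{vs}\,z^t\qquad(v\in V).$$
The number $d(\{s\},I)$ is the dimension of the span of the polynomials $h_v$, $v\in I$.

\begin{lemma}\label{realize}
There are polynomials $\varphi_\rho=\sum_{b\in S_\rho}\varphi_{\rho,b}z^b$, whose coefficients are algebraically independent over $K$, such that $h_{q_{\rho,t}}$ is a nonzero scalar multiple of $z^{t+1}\varphi_\rho$ for all $\rho$ and $t$.
\end{lemma}
\pf Let $\varphi_{\rho,b}$ be the product of the indeterminates along the path $p_0\to\cdots\to p_b\to q_{\rho,0}$. The indeterminate of the last arc occurs in none of the other products, hence these products are algebraically independent. The paths from $s$ to $q_{\rho,t}$ are the paths above followed by $q_{\rho,0}\to\cdots\to q_{\rho,t}$, and their lengths are $b+1+t$. \qed

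\section{Proof of Theorems \ref{universal} and \ref{equivalent}}\label{proofs}
\subsection{Proof of Theorem \ref{universal}}\label{construct}
a) Let $M$ be given by Lemma \ref{normal}. We apply the construction of Subsection \ref{graph}, with $D=N^3$, to the $2m+n+2$ polynomials $f_l$, $e_i$, $f'_l$, $g$, $c$. The sets $S_\rho$ are their supports, and the sets $T_\rho$ are the shifts listed in $F_1$)--$F_5$). The graph has polynomial size. By Lemma \ref{realize} the polynomials $z^{-1}h_v$, $v\in I$, have coefficient matrix $W(M)$, up to nonzero factors of the rows. By Proposition \ref{encode} we get $|I|-d(\{s\},I)=\corank L$.
\vspace{2mm}

\noindent b) Let $\Theta$ be the set of the exponents which occur in the $h_v$, $v\in I$; then $|\Theta|=|I|$. Let $\tau=\max\Theta$. We add to the graph of a) new vertices $u_1,\ldots,u_\tau$ and the path $u_\tau\to\cdots\to u_1\to u_0=s$. For $v\in I$ and $t\in\Theta$, the entry of indices $(v,u_{\tau-t})$ of the $\tau$-th power of the new matrix is the coefficient of $z^t$ in $h_v$, multiplied by a nonzero factor which depends only on $t$. Hence the submatrix with rows $I$ and columns $\{u_{\tau-t}\mid t\in\Theta\}$ has the corank of $L$.
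\vspace{2mm}

\noindent c) Let $\Gamma_0$ be the graph of b), with vertex set $V_0$ and matrix $A_0$. Let $I,I'\subseteq V_0$ be the sets of the rows and of the columns of the submatrix found there, and let $k=\tau+2$. We obtain $\Gamma$ by adding to $\Gamma_0$:
\begin{itemize}
\item for each $j\in I'$, a path $r_{j,0}\to\cdots\to r_{j,k-2}$ of new vertices and the arc $r_{j,0}\to j$;
\item for each $v\in V_0$, a path $s_{v,0}\to\cdots\to s_{v,l_v}$ of new vertices and the arc $s_{v,l_v}\to v$, where $l_v=k-1$ if $v\in I$ and $l_v=k-2$ otherwise.
\end{itemize}
Let $U$ consist of all the $r_{j,0}$ and $s_{v,0}$. The graph is acyclic and, since $|I|=|I'|$,
$$|V|=|V_0|+(k-1)|I'|+(k-1)|V_0|+|I|=k|U|.$$
The row $r_{j,t}$ of $R_k$ has exactly one nonzero entry, in the column $(r_{j,0},t)$. Similarly the row $s_{v,t}$ has exactly one nonzero entry, in the column $(s_{v,0},t)$. Deleting these rows and columns does not change the corank.

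There remain the rows $V_0$, the columns $(r_{j,0},k-1)$ with $j\in I'$ and the columns $(s_{v,0},k-1)$ with $v\in V_0-I$. Let $\epsilon_v$ denote the vectors of the canonical basis. Up to nonzero factors the remaining columns are
$$A_0^\tau\epsilon_j\quad(j\in I'),\qquad\qquad\epsilon_v\quad(v\in V_0-I).$$
Therefore $\corank R_k$ is the corank of the submatrix of $A_0^\tau$ with rows $I$ and columns $I'$, which is $\corank L$.

Finally, for $v\in I$ the column $(s_{v,0},k)$ of $R_{k+1}$ is a nonzero multiple of $\epsilon_v$. So the image of $R_{k+1}$ contains $\epsilon_v$ for every $v\in V_0$. Modulo these vectors, the deleted columns are nonzero multiples of the basis vectors of the new vertices. Hence $\rank R_{k+1}=|V|$. \qed

\subsection{Proof of Theorem \ref{equivalent}}
{\em First step: Edmonds' problem reduces to 1), 2) and 3).} Replacing the entries $1$ of $B$, or of the matrix $C$ which selects the targets, with indeterminates only rescales columns or rows. Hence the claim follows from a), b) and c) of Theorem \ref{universal}. In c) we have $\rank R_{k-1}\leq(k-1)|U|<|V|$, so the controllability index is $k$ if $\det L\neq0$ and is $k+1$ otherwise.
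\vspace{2mm}

\noindent{\em Second step: Edmonds' problem reduces to 4).} Let $(A,B)$ and $k$ be as in c). Let $u(z)=\sum_{t<k}u_tz^t$ be a vector of polynomials. Since $z^t-A^t$ is divisible by $z-A$, the vector $Bu(z)$ is congruent to the constant vector $\sum_tA^tBu_t$ modulo the image of $z-A$. By comparing degrees, that image contains no nonzero constant vector. Hence
$$(z-A)\,x(z)+Bu(z)=0$$
has a polynomial solution $x(z)$ if and only if $\sum_tA^tBu_t=0$; in that case $x(z)$ is unique and has degree less than $k$. So the polynomial null vectors of $(z\cdot1-A\ |\ B)$ of degree less than $k$ form a space isomorphic to $\ker R_k$.

The smallest column minimal index is the least degree of a nonzero polynomial null vector (\cite{Gant}, Chapter XII). Thus all the indices are at least $k$ if and only if $\det L\neq0$. The generic pencil with the same zero pattern is brought to the form above by rescaling its rows and its last $|U|$ columns, and the entries of $A$ remain algebraically independent under this operation. So the generic pencil has the same indices.
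\vspace{2mm}

\noindent{\em Third step: the four problems reduce to Edmonds' problem.} A $p\times q$ matrix with $p\leq q$ has rank $p$ if and only if it becomes nonsingular when $q-p$ rows of new indeterminates are appended; if $p>q$ its rows are dependent. Hence it is enough to express each problem as the independence of the rows, or of the columns, of a matrix of polynomial size with integer entries of degree at most $1$ in the indeterminates.

For 4) we compare coefficients in $(zF+H)y(z)=0$, where $\deg y<k$. This is a linear system whose matrix has entries $0$ or indeterminates, and the question is whether its columns are independent.

For the other problems let $G$ be the matrix with $k\times k$ blocks of order $|V|$ whose blocks of indices $(t+1,t)$ are $A$ and whose other blocks are $0$. The block of indices $(t,t')$ of $(1-G)^{-1}$ is $A^{t-t'}$ for $t\geq t'$. For all $P$ and $Q$ of suitable sizes we have
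$$\rank\begin{pmatrix}1-G&Q\\P&0\end{pmatrix}=k|V|+\rank P(1-G)^{-1}Q.$$
If $P=(0,\ldots,0,C)$ and $Q={\rm diag}(B,\ldots,B)$, then $P(1-G)^{-1}Q$ is $CR_k$ up to the order of the columns. This gives 1) for $k=|V|$ and 3) for $C=1$. For 2) we take $k=\tau+1$, we let $P$ select the given rows in the last block, and we let $Q$ select the given columns in the first block. \qed

\section{Other results on structural controllability}\label{other}
The ranks in Theorem \ref{poset} are the same over all fields. For general acyclic patterns no criterion can have this property.

\begin{corollary}\label{characteristic}
For every finite set $\Pi$ of primes there is an acyclic system with one input which is structurally output controllable over $K$ if and only if the characteristic of $K$ is not in $\Pi$. There is also a controllable acyclic pair whose controllability index is greater by $1$ in the characteristics in $\Pi$ than in all the others.
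\end{corollary}
\pf We apply a) and c) of Theorem \ref{universal} to the $1\times1$ matrix whose entry is the product of the elements of $\Pi$. \qed

The linking bound fails also for $R_k$ with $k<|V|$, in contrast with Theorem \ref{known}, and it fails by an arbitrary amount.

\begin{corollary}\label{gap}
For every $\delta\geq1$ there are an integer $k$ and a controllable acyclic pair such that there is a complete linking from $U\times\{0,\ldots,k-1\}$ to $V$, while $\rank R_k=|V|-\delta$ over every field.
\end{corollary}
\pf Let $M$ be the matrix of order $\delta+1$ with all entries equal to $x_1$; its corank is $\delta$. We apply to it the constructions of Subsection \ref{construct}, which give the claim on the rank.

The nonzero entries of $W(M)$ contain a perfect matching. For $i\neq j$ we match $X^jZe_i$ with $X^jY^iZ$ and $X^jY^if'_1$ with $X^jY^i$. For each $i$ we match $X^if_1$, $\,X^iZe_i$, $\,X^iY^if'_1$, $\,Y^ig$ respectively with $X^i$, $\,X^iZ$, $\,X^iY^iZ$, $\,X^iY^i$.

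In the graph of a), each matched entry corresponds to a path from some $(s,t)$ to a target at level $0$. A vertex $(p_b,t')$ determines the starting level $b+t'$ of a path through it, and a vertex $(q_{\rho,b},t')$ determines its target $q_{\rho,b+t'}$. Hence these paths are disjoint. We prolong them backwards along the path added in b) and along the arcs $r_{j,0}\to j$. The other elements of $U\times\{0,\ldots,k-1\}$ are linked to the remaining vertices along the paths added in c). This gives a complete linking. \qed

Kabanets and Impagliazzo \cite{KI} proved the following: if the identity $\det L=0$ can be verified in nondeterministic polynomial time, then either ${\rm NEXP}\not\subseteq{\rm P/poly}$ or the permanent has no arithmetic formulas of polynomial size. By Theorem \ref{equivalent} we obtain a last result, which applies in particular to any min-max formula whose obstructions can be checked efficiently.

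\begin{corollary}
Assume that, over the real numbers, the failure of structural output controllability of acyclic systems with one input always has a certificate which can be checked in polynomial time. Then either ${\rm NEXP}\not\subseteq{\rm P/poly}$ or the permanent has no arithmetic formulas of polynomial size.
\end{corollary}

\end{document}
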